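# Exact limit and order of the transition for the stochastic SIR epidemic on random simplicial complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stochastic SIR epidemic on a simplicial complex has been studied through simulations and mean field closures, which suggest that strong group interactions make its phase transition discontinuous. Here its exact large-population limit is proved on sparse random complexes of any fixed dimension with prescribed degrees. This gives the threshold, the epidemic curve and the final size, even from a single infective. For complexes assembled from simplices, the final size is continuous in all parameters, however strong the group interactions. For general building blocks, the sign of one explicit constant decides the order of the transition, and a two-dimensional example with a true jump is constructed.

## 1. Introduction

In simplicial contagion [1], a node can be infected by a neighbour, or by a simplex whose other nodes are all infectious. Palafox-Castillo and Berrones-Santos [2] defined the Markovian SIR version, with a rate $\beta_d$ for each dimension and recovery rate $\gamma$. From a homogeneous mean field approximation they obtained a lower bound on the final size and an outbreak condition, which for a vanishing seed reads $\beta_1\langle k_1\rangle>\gamma$. Finer approximations, by Burgio, Gómez and Arenas [3] for SIS and by Malizia, Guzmán, Iacopini and Kiss [4] for SIR, indicate that the threshold also depends on $\beta_2$. Both works report discontinuous or explosive transitions of the SIR final size.

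These questions are settled below for the stochastic process itself, on a broad class of sparse random complexes and hypergraphs. The main obstacle is that the process is not monotone. A node infected earlier also recovers earlier, and may miss the moment at which it could have acted with another node. The usual percolation description of the final size is therefore unavailable.

### 1.1. Preliminaries

A *motif* is a finite hypergraph $H$, for instance a simplex with all its faces. Its nodes are called *slots*, and each has one of finitely many *colours*, denoted by $a,b,c$. Colours allow, for example, separate degree distributions for edges and triangles. A finite list of motifs is fixed.

The random structure is that of Karrer and Newman [5]. Each node $v\in\{1,\dots,n\}$ has $k_{v,a}$ stubs of colour $a$. There are $n_H$ copies of $H$, called *groups*. In each colour, stubs and slots are equal in number and are matched uniformly at random. With $|\cdot|$ the $\ell^1$ norm, the assumptions are:

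- **(A1)** $n_H/n\to\nu_H$, the empirical law of $k_v$ converges to that of a vector $K$, and $n^{-1}\sum_v|k_v|^{2+\eta}$ is bounded for some $\eta\in(0,1]$.
- **(A2)** $\mathbb P(K_a\ge3\text{ for all }a)>0$.

Write $\mu_a=\mathbb EK_a$. A group is *defective* if a node holds two of its slots, or if it shares two nodes with another group. Since $\sum_v|k_v|^2=O(n)$, the expected number of defective groups is bounded. The letters $C,c_0$ denote positive constants that may change between lines.

Section 2 defines the process and states the results. Section 3 treats two examples. Section 4 derives the limit equations and proves the general theorems. Section 5 discusses their scope.

## 2. Simplicial stochastic SIR

Each slot $j$ has a rate $\lambda_j(I)$, nondecreasing in the set $I$ of infectious slots of its group, with $\lambda_j(\emptyset)=0$. A susceptible node is infected at the sum of the rates of its slots. An infectious node recovers permanently at rate $\gamma>0$. The process of [2] corresponds to
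$$\lambda_j(I)=\sum_{\emptyset\ne A\subseteq I,\ A\cup\{j\}\in H}\beta_{|A|}.$$
Initially, nodes are infectious independently with probability $i_0\in(0,1)$, or else a single uniformly chosen node is infectious. The latter case is written $i_0=0$. Let $Z_n$ be the number of nodes ever infected.

Consider an isolated group in which $j$ is infectious, the rest of a set $U\ni j$ is susceptible, and all other slots are recovered. Let $p_{jl}(U)$ be the probability that $l\in U\setminus\{j\}$ is eventually infected. With $H_b$ the slots of colour $b$, define $R_0$ as the spectral radius of
$$B^\circ_{ac}=\sum_b\frac{\mathbb E[K_a(K_b-\delta_{ab})]}{\mu_a\mu_b}\sum_H\nu_H\sum_{j\in H_b,\ l\in H_c,\ j\neq l}p_{jl}(H).\tag{1}$$
A motif is *monotone* if every $p_{jl}(U)$ is nondecreasing in $U$. This concerns one isolated group, and does not make the whole epidemic monotone.

**Lemma 1.** *A motif is monotone if it has at most three slots, or if $\lambda_j(I)=\lambda(|I|)$ for all $j$. In particular, simplices of any dimension, their skeleta, and single hyperedges are monotone for all rates $\beta_d$.*

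*Proof.* With three slots, $l$ is exposed at rate at least $\lambda_l(\{j\})$ while $j$ is infectious. This gives the only comparison needed.

In the second case assume $\lambda(1)>0$, since otherwise $p_{jl}=0$. As in Sellke's construction [6], divide all rates by $\lambda(|I|)$, which preserves the final outcome. Each susceptible slot is then infected at an independent unit exponential time. The number $i$ of infectious slots drops by one at rate $\gamma i/\lambda(i)$, and the process stops at $i=0$. For $U\subset U'$, use the same infection times, and the same recovery times whenever the two counts agree. The count for $U'$ never falls below that for $U$, so its process stops no earlier. ∎

A deterministic *epidemic orbit*, with final size $z$, is constructed in Section 4.1. If $i_0=0$ and $R_0\le1$, then $z=0$.

**Theorem 1 (exact limit).** *Let all motifs be monotone.*

1. *If $i_0=0$ and $R_0\le1$, then $Z_n$ is bounded in probability.*
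2. *If $i_0=0$ and $R_0>1$, then $\mathbb P(Z_n>\log n)\to\pi>0$, the survival probability of the branching process of Section 4.3. Given this event, $Z_n/n\to z>0$ in probability. After a random time shift, the susceptible, infectious and recovered fractions converge in probability to those of the orbit, uniformly over all time.*
3. *If $i_0>0$, the same convergence holds without conditioning or shift.*

*For arbitrary motifs, part 1 and the limit $\pi>0$ remain valid, and $Z_n/n\ge z-o_{\mathbb P}(1)$ in parts 2 and 3. The full statement holds whenever the end point of the orbit is stable, as defined in Section 4.1.*

Parameters are said to converge if the rates, $\gamma$, the $\nu_H$, $i_0$, the law of $K$ and $\mathbb E|K|^2$ converge, and the limit satisfies the standing assumptions.

**Theorem 2 (continuity).** *For monotone motifs, $z$ is jointly continuous in all parameters, including $i_0\in[0,1)$. Near any point with $i_0=0$ and $R_0=1$,*
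$$z\le C\big((R_0-1)_++\sqrt{i_0}\big).$$

Now take one colour, and let $\mu_{(r)}$ be the factorial moments of $K$. Put $P(U)=\sum_{j\ne l\in U}p_{jl}(U)$. Let $U_j$ be the set of slots escaping an isolated outbreak started at $j$ in an otherwise susceptible group. Define
$$\chi=\frac{\sum_H\nu_H\sum_{j\in H}[P(H)-\mathbb EP(U_j)]}{\sum_H\nu_HP(H)},\qquad
\kappa=\frac{\mu_{(3)}}{\mu_{(1)}\mu_{(2)}}+(\chi-2)\frac{\mu_{(2)}}{\mu_{(1)}^2}.\tag{2}$$

**Theorem 3 (order of the transition).** *Take one colour, arbitrary motifs and $i_0=0$. Let the parameters converge, together with finite third moments, so that $R_0\downarrow1$. Evaluate $\kappa$ at the limit. If $\kappa>0$, then $z\sim2(R_0-1)/\kappa$ and the end point is eventually stable. If $\kappa<0$, then $\liminf z>0$.*

For a monotone motif, $P(U_j)$ is at most the sum of the $p_{ll'}(H)$ over pairs avoiding $j$. Hence $\chi\ge2$ and $\kappa>0$. The other sign also occurs.

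**Theorem 4 (a true jump).** *There are a two-dimensional simplicial complex $H$, a Poisson degree law and constants $\beta_c,z_0>0$ with the following property. For the process of [2] with the single motif $H$, one seed and $\beta_2=\gamma=1$, $Z_n$ is bounded in probability if $\beta_1\le\beta_c$. For all $\beta_1>\beta_c$ close enough to $\beta_c$, $\mathbb P(Z_n\ge z_0n)$ has a positive limit.*

Equations similar to those of Section 4.1 appear as approximations in [4] and in St-Onge, Hébert-Dufresne and Allard [7]. The contribution here is the proof of the limit and the analysis of its transition. For pairwise transmission, the law of large numbers on the configuration model was proved by Janson, Luczak and Windridge [8], whose technique of revealing the matching during the epidemic is used below. Networks with households were treated by Ball, Sirl and Trapman [9]. Fibich and Rothmann [10] solved the SI model on configuration hypergraphs exactly, and found jumps of the final size as $i_0$ varies. Under (A1)–(A2), Theorem 2 shows that any positive recovery rate removes those jumps.

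## 3. Examples

### 3.1. The random simplicial complex

In the complex of [1], each pair is joined with probability $\sim\mu_E/n$, and each triple is filled, together with its edges, with probability $\sim2\mu_T/n^2$. It can be generated by placing Poisson numbers of edges and triangles on independent uniform nodes. Conditioning on the degrees gives the one-colour model, with $K$ Poisson, $\nu_{\rm edge}=\mu_E/2$ and $\nu_{\rm triangle}=\mu_T/3$. Repeated faces are dealt with at the end of Section 4.3.

In an isolated triangle, a first transmission occurs with probability $2\beta_1/(2\beta_1+\gamma)$. The third node then escapes with probability
$$e=\frac{2\gamma}{2\beta_1+\beta_2+2\gamma}\cdot\frac{\gamma}{\beta_1+\gamma}.$$
For Poisson degrees, $R_0=\sum_H\nu_HP(H)$ and $\kappa=\chi-1$. Therefore
$$R_0=\frac{\mu_E\beta_1}{\beta_1+\gamma}+\frac{2\mu_T\beta_1}{2\beta_1+\gamma}(2-e),$$
and, at $R_0=1$,
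$$\kappa=1+\frac{2\mu_T\beta_1}{2\beta_1+\gamma}\Big(2-e-\frac{\gamma}{\beta_1+\gamma}\Big)\ge1.$$
Thus $\beta_2$ lowers the threshold, but the initial slope of $z$ against $R_0$ never exceeds the value $2$ of the Erdős–Rényi graph.

### 3.2. A discontinuous transition

Theorem 4 is deduced here from Theorems 1 and 3. The motif contains a node $q$ that obstructs transmission by infecting another node too early.

The nodes of $H$ are a set $A$ of size $N$, the node $q$, a strip $y_1,\dots,y_{30}$, and $L$ *outputs*. The complex consists of the following triangles and their faces:

- all triples in $A$, and $\{v,v',q\}$, $\{v,v',y_1\}$, $\{v,v',y_2\}$ for distinct $v,v'\in A$;
- $\{v,q,y_{30}\}$ for $v\in A$;
- $\{y_i,y_{i+1},y_{i+2}\}$ for $1\le i\le28$;
- $\{y_{29},y_{30},o\}$ for each output $o$.

Set $\beta_2=\gamma=1$. Start an outbreak in $U$ from both ends of an edge, with $\beta_1=0$, and take its expected size minus one. Let $\Phi(U)$ be the sum of these quantities over all edges in $U$. As $\beta_1\to0$, $P(U)=2\beta_1\Phi(U)+O(\beta_1^2)$, and $U_j=H\setminus j$ with probability tending to one. Hence
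$$\chi\to\chi_0=\sum_{j\in H}\Big(1-\frac{\Phi(H\setminus j)}{\Phi(H)}\Big).\tag{3}$$
It will be shown that $\chi_0<0$ for suitable $N\in[k^2,2k^2]$ and $L\in[k^3,2k^3]$, with $k$ large.

*The node $q$.* Start from an edge inside $A$. With $i$ infectious nodes in $A$ and none recovered, infections in $A$ occur at rate at least $(N-i)\binom i2$. So, with probability tending to one, $q,y_1,y_2,y_{30}$ are all infected within time $o(1)$.

An output can be reached only if $y_3,\dots,y_{28}$ are infected in turn, each by its two predecessors, before $y_{30}$ recovers. Each of these 26 steps competes with three recoveries. The probability of reaching a given output does not depend on $L$, and tends to some $\alpha\in(0,4^{-26}]$.

Without $q$, the node $y_{30}$ can only be reached along the strip. There are then 29 steps to a given output, each competing with two recoveries, so the limit is $\alpha'=3^{-29}$.

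The $O(k^3)$ edges not inside $A$ contribute $O(k^6)$ to $\Phi$, and so do all infections of non-outputs. Uniformly in the stated ranges,
$$\Phi(H)\sim\tfrac12\alpha N^2L,\qquad \frac{\Phi(H\setminus q)}{\Phi(H)}\to\frac{\alpha'}{\alpha}\ge\frac{4^{26}}{3^{29}}>65.\tag{4}$$

*The other nodes.* The strip contributes at most 30 to (3). Write $\Phi_{N,L}=\Phi(H)$. Since $1-t\le-\log t$, the set $A$ and the outputs together contribute at most
$$\Delta_{N,L}=N\log\frac{\Phi_{N,L}}{\Phi_{N-1,L}}+L\log\frac{\Phi_{N,L}}{\Phi_{N,L-1}}.$$
Sum $\Delta_{N,L}/(NL)$ over $k^2<N\le2k^2$ and $k^3<L\le2k^3$. The sum telescopes, and by (4) it tends to $3(\log2)^2$. The sum of the weights $1/(NL)$ tends to $(\log2)^2$. So some pair has $\Delta_{N,L}\le4$, and for that pair $\chi_0\le4+30+1-65<0$.

Fix this $H$. Choose $\beta_c>0$ so small that $\kappa=\chi-1<0$ at $\beta_c$, and that $P(H)$ is strictly increasing in $\beta_1$ on $[0,2\beta_c]$. The latter is possible because $P(H)$ is rational in $\beta_1$ with positive derivative at $0$. Choose the Poisson mean so that $R_0=1$ at $\beta_c$; this does not affect $\kappa$. Theorems 1 and 3 now give Theorem 4. ∎

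## 4. Exact mean field approach

### 4.1. The limit equations

A *state* $\sigma$ is a motif with its slots divided into susceptible slots $S(\sigma)$, infectious slots $I(\sigma)$ and recovered slots. It is *active* if $I(\sigma)\ne\emptyset$. Let $\sigma^j$ be the result of infecting $j$, let $S_a(\sigma)$ be the susceptible slots of colour $a$, and let $Q$ be the generator of an isolated group. Define
$$E_b\varphi(\sigma)=\sum_{j\in S_b(\sigma)}[\varphi(\sigma^j)-\varphi(\sigma)],\qquad f_a(\sigma)=\sum_{j\in S_a(\sigma)}\lambda_j(I(\sigma)).$$
The row vector $x$ records the number of groups in each state per node, and $x\varphi=\sum_\sigma x_\sigma\varphi(\sigma)$. Put $G(\theta)=(1-i_0)\mathbb E\prod_a\theta_a^{K_a}$, with subscripts denoting partial derivatives. The equations for $Y=(\theta,x)$ are
$$\theta_a'=-\frac{F_a}{G_a},\qquad x'=xQ+\sum_bh_b\,xE_b,\tag{5}$$
where
$$F_a=xf_a,\qquad h_b=\sum_a\frac{F_aG_{ab}}{G_aG_b}=-(\log G_b)'.$$
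They are abbreviated $Y'=\Psi(Y)$. The susceptible fraction is $s=G(\theta)$, so $s'=-|F|$. The recovered fraction solves $r'=\gamma(1-s-r)$, and $z=1-s(\infty)$.

Let $Y^\circ=(\mathbf 1,x^\circ)$, where $x^\circ$ gives mass $\nu_H$ to $H$, with slots independently infectious with probability $i_0$ and otherwise susceptible. If $i_0>0$, the epidemic orbit starts from $Y^\circ$ at time $t_0=0$. If $i_0=0$, put $t_0=-\infty$. For $R_0\le1$ the orbit is then the constant $Y^\circ$. For $R_0>1$ it is the nonconstant solution with $x\ge0$ and $Y(-\infty)=Y^\circ$, provided by Lemma 2.

*Regularity.* The $E_b$ commute, so $\xi=x\exp(\sum_b\log(G_b/\mu_b)E_b)$ satisfies
$$\xi'=xQ\exp\Big(\sum_b\log(G_b/\mu_b)E_b\Big).$$
In the coordinates $(\theta,\xi)$ only first derivatives of $G$ appear. The field is therefore $C^1$, and extends as such beyond $\theta_a=1$. In particular, solutions are unique.

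*Bounds.* Let $N_a=x|S_a|$. Then $N_a'=-F_a-h_aN_a$, so $N_a=\theta_aG_a$ along any solution issuing from $Y^\circ$. Let $\Lambda$ bound the infection rates, let $d_*$ bound the motif sizes, and put $\omega=\gamma/(\gamma+\Lambda)$. For a slot $j$ of colour $a$, the function
$$e_j(\sigma)=\mathbf 1\{j\in S(\sigma)\}\,\omega^{|S(\sigma)|+|I(\sigma)|}$$
satisfies $Qe_j\ge0$ and $E_be_j=-\delta_{ab}e_j$. So $xe_j/G_a$ is nondecreasing, and summing over $j$ gives $\theta_a\ge\omega^{d_*}$.

All estimates below are made in the region $\mathcal D$ where $\omega^{d_*}/2\le\theta_a\le1$ and $x\ge0$ is bounded. There $G_a$ and $G_{ab}$ are bounded above and, by (A2), away from zero. With $\iota=x|I|$ the density of infectious slots,
$$|Y'|\le C\iota,\qquad \iota'\le-\gamma\iota+C|F|.\tag{6}$$
The density of recovered slots has derivative $\gamma\iota$, so $\int\iota\,dt\le C$. Hence $Y$ converges to an equilibrium $Y^\infty$ with $\iota=0$.

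*Pending infections.* Let $g_c(\sigma)$ be the expected number of future infections of colour $c$ in an isolated group started from $\sigma$. Then $Qg_c=-f_c$, and $g_c$ vanishes on inactive states. Considering the first jump shows that $g_c\ge c_0f_c$. Thus
$$c_0|F|\le\sum_cxg_c\le C\iota,\tag{7}$$
$$(xg_c)'=\sum_aF_a(B_{ac}-\delta_{ac}),\qquad B_{ac}(Y)=\sum_b\frac{G_{ab}}{G_aG_b}\,xE_bg_c.\tag{8}$$
Let $P_{bc}(\sigma)$ be the sum of $p_{jl}(S(\sigma))$ over distinct $j\in S_b(\sigma)$ and $l\in S_c(\sigma)$. On inactive states, $E_bg_c=P_{bc}$. Hence $B(Y^\circ)=B^\circ$ when $i_0=0$.

An equilibrium is *stable* if the spectral radius $\rho(B)$ is less than one. At any equilibrium, each column of $B$ is either zero or strictly positive. So $B$ has a strictly positive Perron vector $w$ when $\rho(B)>0$. When $\rho(B)<1$, the vector $w=(\mathrm{Id}-B)^{-1}\mathbf 1$ satisfies $Bw<w$.

*Approximate solutions.* Paths $Y_n$ form an *approximating sequence* if
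$$Y_n(t)=Y^\circ+\int_{t_0}^t\Psi(Y_n)+o(1),$$
uniformly over all $t$ up to the exit from $\mathcal D$. When $t_0=-\infty$, paths starting at time $0$ are extended backwards by $Y^\circ$. Exact solutions for converging parameters form such a sequence, because their fields differ from $\Psi$ by $o(1)\iota$.

**Lemma 2.** *If $i_0=0$ and $R_0>1$, the epidemic orbit exists and is unique up to translation.*

*Let $Y_n$ be an approximating sequence, and exclude the case $i_0=0$, $R_0=1$. If $i_0=0$ and $R_0>1$, suppose that $Y_n$ leaves a fixed, sufficiently small ball around $Y^\circ$, and shift time so that this first happens at $0$. Then $Y_n$ converges to the orbit uniformly on $(t_0,T]$ for every $T$. If $Y^\infty$ is stable, the convergence is uniform on $(t_0,\infty)$.*

*Proof. Uniqueness.* The nonzero spectrum of the linearization at $Y^\circ$ is that of $Q+J$ restricted to active states, where
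$$J=\sum_{a,b}\frac{G_{ab}(\mathbf 1)}{\mu_a\mu_b}\,f_a\,x^\circ E_b.$$
On these states $Q$ is acyclic with negative diagonal, $J\ge0$, and the support of $J$ is a product set. All cycles of $Q+J$ therefore lie in one irreducible class.

Since $(-Q)^{-1}f_a=g_a$, the matrix $(-Q)^{-1}J$ has spectral radius $R_0>1$. By Perron–Frobenius theory, $Q+J$ has a simple eigenvalue $\alpha>0$, and all other eigenvalues have real part below some $\alpha'\in(0,\alpha)$.

Let $\varphi\ge0$ be the right eigenvector, extended by zero, and put $A_a(Y)=\sum_bG_{ab}\,xE_b\varphi/(G_aG_b)$. Then $(\alpha-Q)\varphi=\sum_aA_a(Y^\circ)f_a$. The $A_a(Y^\circ)$ are not all zero, so they are all positive, and $x\varphi\ge c_0|F|$. Along a solution with $x\geq0$ and $Y(-\infty)=Y^\circ$,
$$(x\varphi)'=\alpha\,x\varphi+\sum_aF_a[A_a(Y)-A_a(Y^\circ)]=(\alpha+o(1))\,x\varphi\qquad(t\to-\infty).$$
Thus $|F|$, and by (6) also $|Y-Y^\circ|$, is $O(e^{\alpha't})$. By the strong unstable manifold theorem for $C^1$ fields [11], the solutions with this decay fill a curve tangent to the $\alpha$-eigendirection. Only one of its two branches has $x\varphi\ge0$.

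*Motion near an equilibrium.* Let $Y^*$ be an equilibrium with $\rho(B)\ne1$. Choose $w>0$ so that all entries of $Bw-w$ have the sign of $\rho(B)-1$, and put $W=\sum_cw_c\,xg_c$. If $Y_n$ stays near $Y^*$ during $[t_1,t_2]$, then (8) and (6) give
$$c_0\!\int_{t_1}^{t_2}\!|F|\le\pm[W(t_2)-W(t_1)]+o(1),\qquad \gamma\!\int_{t_1}^{t_2}\!\iota\le\iota(t_1)+C\!\int_{t_1}^{t_2}\!|F|+o(1),$$
where $\pm$ is that sign. If $Y^*$ is stable, it follows that
$$|Y_n(t_2)-Y_n(t_1)|\le C\iota_n(t_1)+o(1).\tag{9}$$
If $Y^*=Y^\circ$ and $R_0>1$, taking $t_1=-\infty$ gives
$$\sup_{t\le t_2}|Y_n(t)-Y^\circ|\le CW_n(t_2)+o(1).\tag{10}$$

*Convergence.* If $i_0=0$ and $R_0<1$, (9) suffices. Otherwise, by Arzelà–Ascoli, subsequences converge locally uniformly to solutions of (5). For $i_0>0$ the limit is the orbit.

For $i_0=0$ the limit lies in the ball for $t\le0$, and on its boundary at $t=0$. It has $\int\iota<\infty$, so $\liminf_{t\to-\infty}W=0$. By (10) it issues from $Y^\circ$, and the convergence is uniform near $-\infty$. It is therefore the orbit.

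In both cases the limit has $\theta_a\ge\omega^{d_*}$, which rules out exit from $\mathcal D$ in bounded time. If $Y^\infty$ is stable, (9) with $t_1$ large confines $Y_n$ to an arbitrarily small neighbourhood of $Y^\infty$ from then on.

*Existence.* Apply the same argument to exact solutions with $i_0=1/n$. They leave the ball, because $W$ is positive initially, is nondecreasing inside the ball, and tends to zero. ∎

### 4.2. The final size

**Lemma 3.** *For monotone motifs, $Y^\infty$ is stable unless $i_0=0$ and $R_0=1$.*

*Proof.* The case $i_0=0$, $R_0<1$ is immediate. Susceptible sets only shrink, and the term of a pair $j,l$ disappears when either slot is infected. So monotonicity gives
$$QP_{bc}\le0,\qquad E_aP_{bc}\le-(\delta_{ab}+\delta_{ac})P_{bc}.$$
Hence $xP_{bc}/(G_bG_c)$ is nonincreasing in time, and so is every entry of
$$D_{ac}=\sum_bG_{ab}\,\frac{xP_{bc}}{G_bG_c}.$$
At equilibria, $D$ is similar to $B$ through $\operatorname{diag}(G_a)$. For $w>0$ put $V=\sum_cw_c\,xg_c/G_c$. Since $xE_bg_c=xP_{bc}+O(\iota)$ and $h_c=O(|F|)$, (8) gives
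$$V'=\sum_a\frac{F_a}{G_a}(Dw-w)_a+O(\iota|F|).\tag{11}$$

Suppose that $\rho(D(\infty))\ge1$, and let $w$ be the Perron vector. Then $D(t)w\ge w$ for all $t$, so $V'\ge-C\iota V$ by (7). Moreover, $V$ is positive at some time. For $i_0=0$ this holds because the orbit is nonconstant, and for $i_0>0$ because $\rho(D(\infty))>0$ forces $|F(0)|>0$. Since $\iota$ is integrable, $V$ cannot tend to zero. This contradicts $V\le C\iota$. ∎

*Proof of Theorem 2.* Let the parameters converge. Unless the limit has $i_0=0$ and $R_0=1$, Lemmas 2 and 3 give the convergence of $z$. The exit hypothesis of Lemma 2 is checked as in its existence step.

Now consider parameters near a point with $i_0=0$ and $R_0=1$. Put $\varepsilon=(R_0-1)_+$ and
$$u(t)=\int_{t_0}^t|F|=G(\mathbf 1)-G(\theta)\le C|\mathbf 1-\theta|.$$
By (A2), each $G_{ab}$ contains a monomial involving every coordinate, so $G_{ab}(\theta)\le(1-c_0u)G_{ab}(\mathbf 1)$.

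Let $D^\circ$ be the value of $D$ at $Y^\circ$ when $i_0$ is set to zero. By monotonicity, $x^\circ P_{bc}$ is at most $(1-i_0)^2$ times its value for $i_0=0$. Hence $D\le(1-c_0u)D^\circ$.

Take $w$ to be a normalized Perron vector of $D^\circ$. Its entries stay away from zero, because any limit of such vectors is a Perron vector at the critical point. Let $V^*$ be the running supremum of $V$. By (6) and (7), $\iota\le C(i_0+V^*)$. Integrating (11) gives
$$0\le V\le C(i_0+\varepsilon u)-c_0u^2+CuV^*.$$
While $Cu\le1/2$, this yields $V^*\le2C(i_0+\varepsilon u)$, and then $c_0u^2\le2C(i_0+\varepsilon u)$. So $u=O(\varepsilon+\sqrt{i_0})$. For small $\varepsilon$ and $i_0$, the continuous function $Cu$ therefore never reaches $1/2$. Since $z=i_0+u(\infty)$, the bound and the continuity follow. ∎

*Proof of Theorem 3.* Colour indices are dropped, $\varepsilon=R_0-1$, and $o(\cdot)$ refers to $u\to0$ jointly with the convergence of the parameters. By (6), both $\iota$ and $|Y-Y^\circ|$ are $O(u)$. Since $1-\theta=u/\mu_{(1)}+o(u)$,
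$$\frac{G''}{G'^2}=\frac{\mu_{(2)}}{\mu_{(1)}^2}\Big[1-\frac{\mu_{(3)}}{\mu_{(1)}\mu_{(2)}}u+\frac{2\mu_{(2)}}{\mu_{(1)}^2}u+o(u)\Big].$$

Let $\tilde P(\sigma)$ be the expected value of $P(S)$ at the end of an isolated evolution from $\sigma$. Then $Q\tilde P=0$, $xEg=x\tilde P+O(\iota)$ and $x^\circ E\tilde P=-\chi\,x^\circ P$. Integrating $(x\tilde P)'=h\,xE\tilde P$ gives
$$x\tilde P=x^\circ P\,\Big[1-\chi\frac{\mu_{(2)}}{\mu_{(1)}^2}u+o(u)\Big].$$
Consequently $B=1+\varepsilon-\kappa u+o(u)+O(\iota)$.

By (8), $xg=\int(B-1)\,du=O(u(\varepsilon+u))$. By (6) and (7), the same bound holds for $\iota$, so $\iota=o(u)$. Therefore
$$xg=\varepsilon u-\tfrac12\kappa u^2+o(u^2).$$
The left side is nonnegative, and vanishes at $u=z>0$.

If $\kappa<0$, the right side is positive on a fixed interval $(0,u_1]$, so $z>u_1$. If $\kappa>0$, nonnegativity forces $z\to0$, and then $z\sim2\varepsilon/\kappa$. In that case $B(Y^\infty)=1-\varepsilon+o(\varepsilon)<1$. ∎

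### 4.3. Proof of Theorem 1

*Step 1: the process is an approximating sequence.* Reveal the slots of a node only when it is infected. Given the past, the susceptible slots are then matched uniformly to the stubs of susceptible nodes.

Let $x_n$ be the group counts divided by $n$, let $F_a=x_nf_a$, and let $S_k$ count the susceptible nodes of degree $k$. Put
$$N_a=\frac1n\sum_kk_aS_k,\qquad M_{ab}=\frac1n\sum_kk_a(k_b-\delta_{ab})S_k,\qquad\theta_{n,a}=\exp\Big(-\int_0^t\frac{F_a}{N_a}\Big).$$
A susceptible node of degree $k$ is infected with intensity $\sum_ak_aF_a/N_a$. Up to the exit from $\mathcal D$, the process $S_k\prod_a\theta_{n,a}^{-k_a}$ is therefore a martingale with at most $n$ bounded jumps, and it varies by $O_{\mathbb P}(\sqrt n)$. By uniform integrability of $|k_v|^2$, uniformly in time,
$$\frac1n\sum_kS_k=G(\theta_n)+o_{\mathbb P}(1),\quad N_a=\theta_{n,a}G_a+o_{\mathbb P}(1),\quad M_{ab}=\theta_{n,a}\theta_{n,b}G_{ab}+o_{\mathbb P}(1).$$

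Infections through colour $a$ occur at rate $nF_a$. Each brings on average $M_{ab}/N_a$ further stubs of colour $b$, placed in uniform susceptible slots. If all these slots are treated as lying in distinct groups, the drift of $x_n$ is
$$x_nQ+\sum_{a,b}\frac{F_aM_{ab}}{N_aN_b}\,x_nE_b.\tag{12}$$
There are three errors.

- At the infection of a node of degree $k$, coincidences affect $O(|k|^2/n)$ groups on average. The size-biased mean of this is $O(\max_v|k_v|/n)=o(1)$, so the drift error is $o(1)|F|$.
- At recoveries, (12) is exact outside defective groups. The integrated error is at most $C\Xi_n/n$, where $\Xi_n$ is the total time spent infectious by slots of defective groups. Here $\mathbb E\Xi_n=O(1)$.
- The martingale part of $x_n$ has total quadratic variation at most $Cn^{-2}\sum_v|k_v|^2=O(1/n)$.

Since $\mathbb E\int_0^\infty|F|\le1$, all accumulated errors, including those in the equation for $\theta_n$, are $o_{\mathbb P}(1)$ uniformly over time. Also $x_n(0)\to x^\circ$, by Chebyshev's inequality. So $Y_n=(\theta_n,x_n)$ is an approximating sequence in probability.

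*Step 2: the branching process.* The neighbourhood of a single seed converges to a tree of groups. The root has degree $K$. A stub of colour $b$ leads to a given slot of $H_b$ with probability $\nu_H/\mu_b$. Each other slot, of colour $a$, holds a new node with degree law $k_a\mathbb P(K=k)/\mu_a$. For fixed $\ell$, $\mathbb P(Z_n\ge\ell)$ converges to the corresponding probability on the tree.

On the tree, each group is entered once and evolves in isolation. Give an infected node the type $(a,T)$, consisting of its colour of entry and its infectious period. The infected nodes at successive depths then form a branching process. Let $\pi$ be its survival probability. A node's own degree and period do not affect whether it is infected. Hence the mean numbers by colour are multiplied by $B^\circ$ at each depth beyond the first.

If $R_0\le1$, the sum $\Sigma_d$ of $T_v|k_v|$ over infected nodes at depth $d$ has bounded mean. So $\liminf\Sigma_d<\infty$ almost surely. The next depth is uninfected with conditional probability at least $e^{-\Lambda\Sigma_d}$, and Lévy's zero–one law gives $\pi=0$. This proves part 1.

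If $R_0>1$, let $w$ be the Perron vector of $B^\circ$. Let $\phi(a,T)$ be the expected sum of $w$ over the children of a node of type $(a,T)$; this function is bounded. The sum of $R_0^{-d}\phi$ over infected nodes at depth $d$ is a martingale with positive mean. By (A1) and the von Bahr–Esseen inequality, its increments have $(1+\eta)$-th moments $O(R_0^{-\eta d})$. It is therefore uniformly integrable, and $\pi>0$.

*Step 3: no intermediate outbreaks.* Let $i_0=0$ and $R_0>1$. Let $Z_n(t)$ count the nodes infected by time $t$, and put $W=\sum_cw_c\,x_ng_c$. While $Z_n(t)\le2\delta n$ with $\delta$ small, (A1) keeps $x_n$, $N_a$ and $M_{ab}$ close to their disease-free values. By (12), the drift of $nW$ is then at least $c_0n|F|$, apart from the defective groups. The drift of $Z_n(t)$ is $n|F|$.

Let $\mathcal M$ be the martingale part of $nW-c_0Z_n(t)$. Since $W=0$ at extinction,
$$c_0(Z_n-1)\le|\mathcal M_\infty|+C\Xi_n\qquad\text{on }\{Z_n\le\delta n\}.$$
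A node $v$ causes two jumps of $\mathcal M$, each of size at most $C(1+|k_v|)$. Newly infected nodes are size-biased choices, so by (A1) these bounds have bounded conditional $(1+\eta)$-th moments.

For $j\le\delta n$, stop when $Z_n(t)=2j$. The Burkholder–Davis–Gundy inequality gives $\mathbb E\sup|\mathcal M|^{1+\eta}\le Cj$. Hence
$$\mathbb P(j\le Z_n<2j,\ Z_n\le\delta n)\le Cj^{-\eta}.$$
Summing over $j=\ell,2\ell,4\ell,\dots$ gives $\mathbb P(\ell\le Z_n\le\delta n)\le C\ell^{-\eta}$. With Step 2, both $\mathbb P(Z_n>\log n)$ and $\mathbb P(Z_n>\delta n)$ tend to $\pi$.

*Step 4: conclusion.* On $\{Z_n>\delta n\}$, with high probability $Y_n$ leaves a fixed small ball around $Y^\circ$. Lemmas 2 and 3 now give the claims about the susceptible fraction $s_n$ and about $Z_n$. For $i_0>0$ they apply directly. Finally, the recovered fraction satisfies $r_n=\gamma\int(1-s_n-r_n)+O_{\mathbb P}(n^{-1/2})$ uniformly in time, so it converges uniformly whenever $s_n$ does. ∎

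*Repeated faces.* When the motifs are simplicial complexes, the union of the groups is a simplicial complex. The process of [2] on this union counts repeated faces only once. Its infection rates are no larger than those above, and differ only through defective groups. Its likelihood ratio with respect to the process above is thus at most $e^{C\Xi_n}$, and $\Xi_n$ is tight under both laws. Events of vanishing probability remain so, and the local limit is unchanged. Theorem 1 therefore holds for this process too.

### 4.4. Comparison with the homogeneous approximation

The equations of [2] show how a continuous final size can look like a jump. Take dimension two, and put $R=\beta_1\langle k_1\rangle/\gamma>1$, $\lambda=\beta_2\langle k_2\rangle/\gamma$ and $\zeta=-\log s$. For a vanishing seed,
$$\frac{di}{d\zeta}=e^{-\zeta}-\frac1{R+\lambda i},\qquad i(0)=0.$$
The final size is $1-e^{-\zeta_*}$, where $\zeta_*$ is the first positive zero of $i$. This zero is simple. Otherwise $i''(\zeta_*)=-e^{-\zeta_*}<0$, and $i$ would be negative just before it. So the final size is real analytic for $R>1$.

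Now let $R=1+\alpha/\lambda$ and $\lambda\to\infty$. The function $\lambda^2i(t/\lambda)$ converges locally uniformly to the solution of $y'=\alpha-t+y$ with $y(0)=0$, namely
$$y(t)=(\alpha-1)(e^t-1)+t.$$
For $0<\alpha<1$ this changes sign, so the final size is $O(1/\lambda)$.

For $\alpha>1$ it stays positive and exceeds $2t$ at some $t>6$. Wherever $\lambda i\ge2\zeta$ and $6/\lambda<\zeta\le1/4$,
$$\frac{di}{d\zeta}\ge1-\zeta-\frac1{1+2\zeta}\ge\frac\zeta3>\frac2\lambda.$$
So $\lambda i\ge2\zeta$ persists up to $\zeta=1/4$, and $i(1/4)\ge c_0$. Afterwards $(i^2)'\ge-2/\lambda$, whence $\zeta_*\ge c_0\lambda$.

The final size thus rises from $o(1)$ to $1-o(1)$ in a window of width $o(1/\lambda)$ around $R=1+1/\lambda$, while remaining analytic for every finite $\lambda$.

## 5. Discussion

Equation (11) explains why SIR differs from SIS and SI here. Cooperation between separate introductions into a group requires them to be infectious at the same time, and so contributes only $O(\iota|F|)$. Near the threshold, $\iota=O((R_0-1)^2)$, whereas the loss of susceptibles is of order $R_0-1$. At the end of the epidemic, $\iota$ is integrable, which is what Lemma 3 uses to exclude a jump away from the threshold.

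Theorem 2 covers the random complex of [1] and configuration hypergraphs with independent negative binomial degrees, as considered in [4]. On these structures, an abrupt rise of the final size is a steep crossover of the limiting curve, never a discontinuity. Within the class studied here, a true jump requires a motif in which immunizing a node helps transmission. Theorem 4 shows that such a jump already occurs in dimension two.

### 5.1. Concluding remarks

The results assume bounded motifs, a degree moment of order greater than two, and groups that typically meet in at most one node. They do not cover heavier degree tails, dense clique complexes or fixed empirical networks. The borderline case $\kappa=0$ and the smallest simplicial motif with $\kappa<0$ remain open.

## References

1. I. Iacopini, G. Petri, A. Barrat, V. Latora. Simplicial models of social contagion. *Nat. Commun.* 10 (2019), 2485.
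2. G. Palafox-Castillo, A. Berrones-Santos. Stochastic epidemic model on a simplicial complex. arXiv:2203.06241.
3. G. Burgio, S. Gómez, A. Arenas. A triadic approximation reveals the role of interaction overlap on the spread of complex contagions on higher-order networks. arXiv:2306.11441.
4. F. Malizia, A. Guzmán, I. Iacopini, I. Z. Kiss. Disentangling the role of heterogeneity and hyperedge overlap in explosive contagion on higher-order networks. arXiv:2501.17800.
5. B. Karrer, M. E. J. Newman. Random graphs containing arbitrary distributions of subgraphs. *Phys. Rev. E* 82 (2010), 066118.
6. T. Sellke. On the asymptotic distribution of the size of a stochastic epidemic. *J. Appl. Probab.* 20 (1983), 390–394.
7. G. St-Onge, L. Hébert-Dufresne, A. Allard. Nonlinear bias toward complex contagion in uncertain transmission settings. arXiv:2302.13358.
8. S. Janson, M. Luczak, P. Windridge. Law of large numbers for the SIR epidemic on a random graph with given degrees. arXiv:1308.5493.
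9. F. Ball, D. Sirl, P. Trapman. Threshold behaviour and final outcome of an epidemic on a random network with household structure. *Adv. Appl. Probab.* 41 (2009), 765–796.
10. G. Fibich, G. Rothmann. Exact analysis of phase transitions in the susceptible-infected model on random hypernetworks. arXiv:2612.49779.
11. M. W. Hirsch, C. C. Pugh, M. Shub. *Invariant Manifolds*. Lecture Notes in Mathematics 583, Springer, 1977, §5.
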